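# A short proof of asymptotic normality for robust risk minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsker showed that the min-max estimator built from a smoothed median of means has the same Gaussian limit as the empirical risk minimizer. We give a short proof, with only two moments and no relation between the number of blocks and their size. A deterministic inequality shows that, near the true parameter, the robust proxy of a difference of risks agrees with the ordinary empirical average up to a negligible quadratic term. One maximal inequality verifies its hypothesis and also handles the empirical average. The proof needs no smoothness of the Huber-type loss beyond a first derivative, and it applies to near-minimizers.

## 1. Introduction.

Empirical risk minimization can be protected against heavy tails and outliers by replacing sample averages with robust estimators of the mean. This note concerns the fact that, for clean data, the protection can come at no cost in asymptotic variance.

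The setting is as follows. Let $X,X_1,\dots,X_N$ be i.i.d. with law $P$, and let $\ell(\theta,\cdot)$, $\theta\in\Theta\subseteq\mathbb R^d$, be $P$-integrable functions. Suppose that the risk $L(\theta)=\mathbb E\ell(\theta,X)$ has a unique minimizer $\theta_0$, lying in the interior of $\Theta$. Split the sample into $k$ blocks of size $n$, so that $N=nk$, and write $\bar L_j(\theta)$ for the average of $\ell(\theta,\cdot)$ over block $j$. Fix a Huber-type function $\rho$ and a positive non-decreasing sequence $\Delta_n=o(\sqrt n)$. The robust proxy of $L(\theta)-L(\theta')$ is any point

$$
\widehat L(\theta,\theta')\in\operatorname*{argmin}_{z\in\mathbb R}\sum_{j=1}^k\rho\left(\sqrt n\,\frac{\bar L_j(\theta)-\bar L_j(\theta')-z}{\Delta_n}\right),
$$

and the estimator of $\theta_0$ is

$$
\widehat\theta_{n,k}\in\operatorname*{argmin}_{\theta\in\Theta}\ \sup_{\theta'\in\Theta}\widehat L(\theta,\theta').\tag{1}
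$$

Procedures of this kind go back to Audibert and Catoni (2011), Lugosi and Mendelson (2020) and Lecué and Lerasle (2020), who bounded the excess risk. Asymptotic normality of (1) is the main result, Theorem 2, of Minsker (2020); we refer throughout to the arXiv version. Minsker and Yao (2022) treat a related estimator without the inner supremum, under more than two moments and a growth restriction on $k$.

Minsker first proves consistency, using a uniform deviation bound that rests on a Berry–Esseen estimate. He then derives a Bahadur representation of $\widehat L$ by Taylor expansion and Lindeberg's method, and obtains the $\sqrt N$-rate for both the minimizing and the maximizing parameter. Finally, he proves weak convergence of a two-parameter local process and passes to the limit in the min-max problem.

We instead compare $\widehat L$ with the *empirical* risk $L_N=k^{-1}\sum_j\bar L_j$. On any ball shrinking to $\theta_0$, it turns out that

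$$
\widehat L(\theta,\theta')=L_N(\theta)-L_N(\theta')+O_P(n^{-1/2})\left(\|\theta-\theta_0\|^2+\|\theta'-\theta_0\|^2\right).
$$

The error is negligible against the curvature of the risk at every scale, however slowly $n$ grows. The theorem then follows from a single comparison of $\widehat\theta_{n,k}$ with an explicit linear statistic. There is no normal approximation within blocks, separate rate argument, study of the inner maximizer, or weak convergence of processes. The only empirical process tools are symmetrization and Dudley's bound, each used once.

Several ingredients are classical. Locating an M-estimator by the sign of its score is the method of Huber (1964) and Catoni (2012), and Mathieu (2021) bounds the bias of such estimators through the score at the mean. Step 1 below combines the covering argument of Wald (1949) with a majority vote over blocks, which Minsker also uses for distant parameters. Lemma 2 is a relative of Lemma 4.1 in Kim and Pollard (1990), with the randomness moved to the quadratic term. The closing comparison follows Pollard (1985) and the proof of Theorem 5.23 in van der Vaart (1998). The contribution here is the approximation displayed above and its derivation from Lemmas 1 and 2.

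### 1.1. Notation.

We write $Qf=\int f\,dQ$ and $x_+=\max(x,0)$. The empirical measure of $X_1,\dots,X_m$ is $P_m$, and that of block $j$ is $Q_j$. The Euclidean norm is $\|\cdot\|$ and the norm of $L_2(P)$ is $\|\cdot\|_2$. A bar, as in $\bar y$, denotes an average over $j=1,\dots,k$. The letter $C$ stands for absolute constants. Limits are taken along any sequence of pairs $(n,k)$ with $n\to\infty$ and $k\to\infty$. In formulas involving $\theta$, the symbol $o_P(1)$ is uniform over the stated range of $\theta$.

## 2. Statements of the main results.

**Assumption 1.** The function $\rho$ is convex, even and differentiable. Its derivative $\psi=\rho'$ satisfies $\psi(z)=z$ for $|z|\le1$ and is constant on $[2,\infty)$, and $z-\psi(z)$ is non-decreasing.

Minsker also requires a bounded and Lipschitz fifth derivative. We do not, so Huber's original loss is allowed.

**Assumption 2.** The risk has a positive definite Hessian $H$ at $\theta_0$, so that
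$$L(\theta)-L(\theta_0)=\tfrac12(\theta-\theta_0)^TH(\theta-\theta_0)+o(\|\theta-\theta_0\|^2).$$

**Assumption 3.** For $P$-almost all $x$, the map $\theta\mapsto\ell(\theta,x)$ is differentiable at $\theta_0$, with gradient $g(x)$. Each $\vartheta\in\Theta$ has a neighborhood on which
$$|\ell(\theta,x)-\ell(\theta',x)|\le V_\vartheta(x)\|\theta-\theta'\|,\qquad\text{where } \|V_\vartheta\|_2<\infty.$$

This Lipschitz inequality is the form in which Minsker records and uses his envelope condition on the gradients.

**Assumption 4.** For some compact set $K\subseteq\Theta$ and some $t>0$,

$$
\limsup_{n\to\infty}\ \mathbb P\Big(\inf_{\theta\in\Theta\setminus K}\bar L_1(\theta)<L(\theta_0)+t\Big)<\frac12,
$$

where $\inf\emptyset=+\infty$.

Minsker asks that the upper limit tend to $0$ as $R\to\infty$ for the sets $\{\theta\in\Theta:\|\theta-\theta_0\|\le R\}$, which his proof takes to be compact. That implies Assumption 4. Compactness cannot simply be omitted. For example, if $\Theta=(-\pi,\pi)$, $X\sim N(0,1)$ and $\ell(\theta,x)=(x-\sin\theta)^2$, then (1) cannot distinguish a small $\theta>0$ from $\pi-\theta$.

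**Theorem 1.** *Suppose that Assumptions 1–4 hold. Let $\widehat\theta_{n,k}$ solve (1), or merely attain the infimum in (1) up to $o_P(1/N)$. Then*

$$
\sqrt N\big(\widehat\theta_{n,k}-\theta_0\big)=-H^{-1}\frac1{\sqrt N}\sum_{i=1}^Ng(X_i)+o_P(1).
$$

*In particular, with $\Sigma=\mathbb E[g(X)g(X)^T]$,*

$$
\sqrt N\big(\widehat\theta_{n,k}-\theta_0\big)\xrightarrow{d}N\big(0,H^{-1}\Sigma H^{-1}\big).
$$

The last assertion is Minsker's Theorem 2.

## 3. Proofs.

We state the tools first, then prove the theorem, and finish with the proof of the maximal inequality.

### 3.1. Technical tools.

**Fact 1** (Dudley's bound; van der Vaart and Wellner, 1996, Corollary 2.2.5 and Lemma 2.2.7). *Let $T\subset\mathbb R^m$ be bounded and contain $0$. Let $\mathcal C(T,s)$ be its covering number by closed balls of radius $s$ in the norm $(m^{-1}\sum_it_i^2)^{1/2}$. For independent random signs $\varepsilon_i$,*

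$$
\bigg(\mathbb E\sup_{t\in T}\Big|\frac1{\sqrt m}\sum_{i=1}^m\varepsilon_it_i\Big|^4\bigg)^{1/4}\le C\int_0^\infty\sqrt{\log\mathcal C(T,s)}\,ds.
$$

The function $\rho$ enters the argument only through the following deterministic lemma.

**Lemma 1.** *Let $y_1,\dots,y_k\in\mathbb R$, and let $\widehat z$ be any minimizer of $z\mapsto\sum_j\rho(y_j-z)$.*

*(a) If $y_j\ge3$ for more than half of the indices, then $\widehat z>1$.*

*(b) If $|y_j-\mu|\le\frac14+w_j$ for all $j$, where $\mu\in\mathbb R$, $w_j\ge0$ and $\bar w<\frac14$, then $|\widehat z-\bar y|\le\bar w$.*

*Proof.* The function $\Psi(z)=k^{-1}\sum_j\psi(y_j-z)$ is non-increasing and vanishes at $\widehat z$. Hence $\Psi(z)>0$ implies $\widehat z>z$.

(a) More than half of the terms of $\Psi(1)$ equal $\psi(2)=\max|\psi|>0$, so $\Psi(1)>0$.

(b) Since $\psi$ is odd and $1\le\psi(u)\le u$ for $u\ge1$, we have $|\psi(u)-u|\le(|u|-1)_+$ for all $u$. Averaging the hypothesis gives $|\bar y-\mu|\le\frac12$. For $\bar w<a\le\frac14$, the numbers $u_j=y_j-\bar y+a$ therefore satisfy $|u_j|\le1+w_j$. Their average is $a$, so

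$$
\Psi(\bar y-a)=\frac1k\sum_j\psi(u_j)\ge a-\bar w>0.
$$

Letting $a\downarrow\bar w$ gives $\widehat z\ge\bar y-\bar w$. Changing the signs of all $y_j$ gives the upper bound. ∎

The second lemma supplies bounds of exactly the shape that part (b) requires.

**Lemma 2.** *Let $f_\theta$, $\|\theta\|\le\eta$, be measurable functions such that, almost everywhere,*

$$
|f_\theta|\le U\|\theta\|,\qquad|f_\theta-f_{\theta'}|\le V\|\theta-\theta'\|,
$$

*where $0\le U\le V$ and $\|V\|_2<\infty$. For every $m\ge1$ and $\tau>0$ there is a random variable $W\ge0$ with*

$$
|(P_m-P)f_\theta|\le\tau+W\|\theta\|^2\quad\text{for all }\|\theta\|\le\eta,
\qquad\text{and}\qquad
\mathbb EW\le\frac{Cd\,\|U\|_2\|V\|_2}{m\tau}.
$$

### 3.2. Proof of Theorem 1.

Translate so that $\theta_0=0$, and put $f_\theta=\ell(\theta,\cdot)-\ell(0,\cdot)$ and $V=V_0$. Fix $r_0>0$ such that the ball $\|\theta\|\le r_0$ lies in $\Theta$ and the Lipschitz bound with $V$ holds on it. Then $\|g\|\le V$ almost everywhere, and dominated convergence gives $Pg=\nabla L(0)=0$. Define

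$$
\theta^*=-H^{-1}P_Ng,\qquad\lambda=\sqrt n/\Delta_n.
$$

Note that $\lambda\to\infty$ and $\lambda\le\sqrt n/\Delta_1$. By the central limit theorem, $\sqrt N\theta^*\xrightarrow{d}N(0,H^{-1}\Sigma H^{-1})$. It remains to prove that $\widehat\theta_{n,k}-\theta^*=o_P(N^{-1/2})$.

We will apply Lemma 1 to

$$
y_j=\lambda Q_j(f_\theta-f_{\theta'}),\qquad\text{for which}\quad\bar y=\lambda P_N(f_\theta-f_{\theta'}).
$$

Because $\rho$ is even, both $\lambda\widehat L(\theta,\theta')$ and $-\lambda\widehat L(\theta',\theta)$ can serve as $\widehat z$. Every bound obtained below for $\widehat L(\theta,\theta')$ thus holds for $-\widehat L(\theta',\theta)$ as well.

**Step 1: distant parameters.** Fix $0<\eta\le r_0$. Every point $\vartheta$ of the compact set $K\cap\{\|\theta\|\ge\eta\}$ has $Pf_\vartheta>0$. For small $\delta>0$, the function $f_\vartheta-\delta V_\vartheta$ therefore has positive mean, and it lies below $f_\theta$ whenever $\|\theta-\vartheta\|<\delta$. Take a finite subcover, and apply the law of large numbers to the corresponding functions, to $\ell(0,\cdot)$ and to $V$. Together with Assumption 4, this gives $b>0$ and $p>\frac12$ such that, for large $n$, the event

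$$
\inf_{\theta\in\Theta,\ \|\theta\|\ge\eta}Q_jf_\theta\ge b\quad\text{and}\quad Q_jV\le PV+1
$$

has probability at least $p$. The blocks are independent and $k\to\infty$. By Chebyshev's inequality, more than half of them have this property with probability tending to one.

Since $\theta^*\to0$ in probability and $\lambda\to\infty$, with probability tending to one we have $\|\theta^*\|<\eta$ and, on all of these blocks,

$$
\lambda Q_j(f_\theta-f_{\theta^*})\ge\lambda\big(b-(PV+1)\|\theta^*\|\big)\ge3\qquad\text{for all }\|\theta\|\ge\eta.
$$

Now apply Lemma 1(a). As $\eta$ was arbitrary, a diagonal argument gives a deterministic sequence $\eta_N\to0$, with $0<\eta_N\le r_0$, such that with probability tending to one

$$
\|\theta^*\|<\eta_N\qquad\text{and}\qquad\widehat L(\theta,\theta^*)\ge1/\lambda\quad\text{for all }\|\theta\|\ge\eta_N.\tag{2}
$$

**Step 2: comparison with the empirical risk.** Apply Lemma 2 to each block, on the ball of radius $\eta_N$, with $U=V$ and $\tau=\Delta_1/(8\sqrt n)$. Since $\lambda\tau\le\frac18$, we obtain

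$$
\lambda|(Q_j-P)f_\theta|\le\tfrac18+\lambda W_j\|\theta\|^2,\qquad\mathbb EW_j\le\frac{Cd\,\|V\|_2^2}{\Delta_1\sqrt n}.
$$

By Markov's inequality, $\bar W=O_P(n^{-1/2})$, and hence $\lambda\bar W=O_P(1)$. For $\|\theta\|,\|\theta'\|\le\eta_N$, we have $|y_j-\mu|\le\frac14+w_j$ with

$$
\mu=\lambda P(f_\theta-f_{\theta'}),\qquad w_j=\lambda W_j\big(\|\theta\|^2+\|\theta'\|^2\big).
$$

Moreover, $\bar w\le2\lambda\bar W\eta_N^2=o_P(1)$. Lemma 1(b) shows that, with probability tending to one,

$$
\big|\widehat L(\theta,\theta')-P_N(f_\theta-f_{\theta'})\big|\le\bar W\big(\|\theta\|^2+\|\theta'\|^2\big)\qquad\text{for all }\|\theta\|,\|\theta'\|\le\eta_N.\tag{3}
$$

**Step 3: expansion of the empirical risk.** The remainders $R_\theta=f_\theta-\theta^Tg$ are Lipschitz in $\theta$ with constant $2V$. The function

$$
U_N=\sup_{0<\|\theta\|\le\eta_N}|R_\theta|/\|\theta\|
$$

is at most $2V$, and it tends to $0$ almost everywhere by differentiability at $0$. Dominated convergence gives $\gamma_N:=\|U_N\|_2^{1/2}+1/N\to0$. Apply Lemma 2 to $R_\theta$ and the whole sample, with $\tau=\gamma_N/N$:

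$$
|(P_N-P)R_\theta|\le\gamma_N/N+W\|\theta\|^2,\qquad\mathbb EW\le Cd\,\|V\|_2\,\gamma_N\to0.
$$

Also $PR_\theta=\frac12\theta^TH\theta+o(\|\theta\|^2)$, by Assumption 2 and $Pg=0$. Therefore, for $\|\theta\|\le\eta_N$,

$$
P_Nf_\theta=\theta^TP_Ng+\tfrac12\theta^TH\theta+o_P(1)\big(\|\theta\|^2+1/N\big).\tag{4}
$$

**Step 4: conclusion.** Combine (3) and (4), and use $P_Ng=-H\theta^*$ to complete the square. For $\|\theta\|\le\eta_N$,

$$
\widehat L(\theta,\theta^*)=\tfrac12(\theta-\theta^*)^TH(\theta-\theta^*)+o_P(1)\big(\|\theta\|^2+\|\theta^*\|^2+1/N\big).
$$

Here $\|\theta\|^2\le2\|\theta-\theta^*\|^2+2\|\theta^*\|^2$ and $\|\theta^*\|^2=O_P(1/N)$. Let $c$ be a quarter of the smallest eigenvalue of $H$. Using (2) for the remaining $\theta$, we find $0\le\zeta_N=o_P(1)$ such that, with probability tending to one,

$$
\min\big\{\widehat L(\theta,\theta^*),\,-\widehat L(\theta^*,\theta)\big\}\ \ge\ \min\big\{c\|\theta-\theta^*\|^2,\,1/\lambda\big\}-\zeta_N/N\qquad\text{for all }\theta\in\Theta.\tag{5}
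$$

In particular, $\sup_\theta\widehat L(\theta^*,\theta)\le\zeta_N/N$. The definition of $\widehat\theta=\widehat\theta_{n,k}$ now gives

$$
\widehat L(\widehat\theta,\theta^*)\le\sup_\theta\widehat L(\widehat\theta,\theta)\le\sup_\theta\widehat L(\theta^*,\theta)+o_P(1/N)\le o_P(1/N).
$$

Taking $\theta=\widehat\theta$ in (5) yields

$$
\min\big\{cN\|\widehat\theta-\theta^*\|^2,\ N/\lambda\big\}=o_P(1).
$$

Since $N/\lambda\ge\Delta_1k\sqrt n\to\infty$, we conclude that $\sqrt N(\widehat\theta-\theta^*)=o_P(1)$. ∎

### 3.3. Proof of Lemma 2.

For a real function $x=(x_\theta)$ on the ball, set

$$
F(x)=\sup_{0<\|\theta\|\le\eta}\frac{(|x_\theta|-\tau)_+}{\|\theta\|^2},
$$

and let $W$ be the value of $F$ at $\theta\mapsto(P_m-P)f_\theta$. The first assertion holds by definition, because $f_0=0$. The suprema below are measurable by continuity in $\theta$.

The functional $F$ is convex and even. Let $(X_i')$ be an independent copy of the sample and $(\varepsilon_i)$ be independent random signs. Jensen's inequality, symmetry and convexity give

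$$
\mathbb EW\le\mathbb EF\Big(\frac1m\sum_i\varepsilon_i\big(f_\cdot(X_i)-f_\cdot(X_i')\big)\Big)\le\mathbb EF(\xi),
\qquad\text{where}\quad\xi_\theta=\frac2m\sum_i\varepsilon_if_\theta(X_i).
$$

Condition on the sample, and put $u=(P_mU^2)^{1/2}$ and $v=(P_mV^2)^{1/2}$. If $u=0$ then $\xi=0$, so assume $u>0$. For $r\le\eta$, consider the set $T_r=\{(f_\theta(X_i))_{i\le m}:\|\theta\|\le r\}$, in the norm of Fact 1. It lies within distance $ru$ of $0$, so $\mathcal C(T_r,s)=1$ for $s\ge ru$. It is also a $v$-Lipschitz image of a Euclidean ball of radius $r$, so $\mathcal C(T_r,s)\le(3rv/s)^d$ for $s<ru\le rv$. By Fact 1 and $\log x\le x$, the variable $M_r=\sup_{\|\theta\|\le r}|\xi_\theta|$ satisfies

$$
\big(\mathbb E_\varepsilon M_r^4\big)^{1/4}\le\frac C{\sqrt m}\int_0^{ru}\sqrt{\frac{3drv}s}\,ds=\sigma r,
\qquad\text{where}\quad\sigma^2=\frac{12C^2d\,uv}m.
$$

Split the punctured ball into the shells $r/2<\|\theta\|\le r$ with $r=\eta,\eta/2,\eta/4,\dots$. Since $(x-\tau)_+\le\min(x,x^4/\tau^3)$ for $x\ge0$,

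$$
\mathbb E_\varepsilon F(\xi)\le\sum_r\frac4{r^2}\,\mathbb E_\varepsilon(M_r-\tau)_+
\le4\sum_{r>\tau/\sigma}\frac\sigma r+4\sum_{r\le\tau/\sigma}\frac{\sigma^4r^2}{\tau^3}\le\frac{14\,\sigma^2}\tau,
$$

both series being geometric. Finally, $\mathbb E(uv)\le\|U\|_2\|V\|_2$ by the Cauchy–Schwarz inequality. ∎
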